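\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
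\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Cas}{Cas}

\title[Positive Hermitian curvature flow on simple Lie groups]{Stability and generic singularities of the positive Hermitian curvature flow on complex simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, for every complex simple Lie group, whether the canonical metric is stable under the left-invariant positive Hermitian curvature flow. It is unstable exactly in types $A_n$ and $C_n$ with $n\ge2$. In these types, almost every nearby solution converges to an explicit shrinking soliton on a group $\mathsf{SL}_2(\C)\ltimes N$, with $N$ two-step nilpotent. Such singularities occur for an open set of initial metrics on every simple group of rank at least two, so Ustinovskiy's convergence conjecture holds only in rank one. We also answer a question of Stanfield on flag manifolds and a question of Ustinovskiy on static metrics.
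\end{abstract}
\maketitle

\section{Introduction}

\subsection{Previous results}
Ustinovskiy \cite{U} showed that his positive Hermitian curvature flow $\mathrm{HCF}_+$ reduces to a quadratic ODE for left-invariant metrics on a complex Lie group $G$. If $G$ is simple, the Killing form of a compact real form defines a metric $g_{\rm can}$ which is \emph{static}, that is, evolves only by scaling. He conjectured that every left-invariant solution converges after rescaling to $g_{\rm can}$, up to an inner automorphism \cite[Conjecture 5.4]{U}. This holds for $\mathsf{SL}_2(\C)$, by \cite[Example 5.2]{U} and Takagi diagonalisation.

Stanfield \cite[Theorem 1.3]{S} disproved the conjecture for $\mathsf{SL}_n(\C)$, $n\ge3$. In a three-parameter family of $\mathsf{SU}(n-1)$-invariant metrics, he found solutions starting arbitrarily near $g_{\rm can}$ which subconverge to a space locally isometric to a soliton on $\mathsf{SL}_{n-1}(\C)\ltimes\mathsf H_{2n-1}(\C)$. Here $\mathsf H$ denotes the Heisenberg group. To my knowledge this is the best previous result. It leaves open all other simple groups, and the behaviour of generic solutions on $\mathsf{SL}_n(\C)$.

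We treat all simple groups, and we impose no symmetry on the initial metric beyond left-invariance.

\subsection{The ODE}
Let $G$ be a connected complex Lie group with simple Lie algebra $\fg$. Fix a compact real form $\fk$, with conjugation $\sigma$. Normalise the invariant form $(\,,)$ so that long roots have squared length $2$, and put $\langle X,Y\rangle=-(X,\sigma Y)$. Adjoints are denoted by $\dagger$.

Let $\cH$ be the real vector space of self-adjoint endomorphisms of $\fg$, with inner product $\tr(h\tilde h)$. A positive definite $h\in\cH$ defines the left-invariant metric $g_h=\langle h^{-1}\cdot,\cdot\rangle$, and $g_{\Id}$ is a multiple of $g_{\rm can}$. Define a symmetric bilinear product on $\cH$ by
\[
(vv^\dagger)\#(ww^\dagger)=[v,w][v,w]^\dagger,\qquad h^\#=\tfrac12\,h\#h .
\]
By \cite[Theorem 5.1]{U}, $g_t=g_{h(t)}$ solves $\mathrm{HCF}_+$ when
\begin{equation}\label{ode}
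h'=h^\#,
\end{equation}
and so do the submersion metrics $\check g_t$ induced on any complex homogeneous space $P\backslash G$. We study \eqref{ode} on all of $\cH$, and write $T$ for the maximal time of a solution. Picard iteration shows that $h(t)\ge h(0)$ if $h(0)\ge0$. The action $\phi\cdot h=\Ad_\phi h\Ad_\phi^\dagger$ of $G$ preserves $\#$. It changes $g_h$ and $\check g_h$ by holomorphic isometries.

We call the following $\sigma$-invariant simple subalgebras $\fs\subset\fg$ \emph{standard}:
\begin{itemize}
\item $\fg$ itself, and the subalgebra $\fa\cong\fsl_2$ of a long root $\theta$;
\item the usual blocks $\fs_k=\fsl_k\subset\fsl_n$ ($2\le k\le n$) and $\fs_k=\fsp_{2k}\subset\fsp_{2n}$ ($1\le k\le n$). In these types we take $\fa$ to be the smallest block.
\end{itemize}
Let $\Pi_\fs$ be the orthogonal projection onto $\fs$, and let $q=q(\fs)$ be the dual Coxeter number of $\fs$. Then $\Pi_\fs^\#=q\Pi_\fs$. Put
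\[
\cU(\fs)=\{h(0)\in\cH:\ T<\infty\text{ and } q\,(T-t)h(t)\to\phi\cdot\Pi_\fs\text{ for some }\phi\in G\}.
\]
Ustinovskiy's conjecture says that $\cU(\fg)$ contains every $h>0$.

\subsection{The model solitons}
Suppose that $\operatorname{rank}\fg\ge2$. Every root other than $\pm\theta$ pairs with $\theta^\vee$ to $0$ or $\pm1$. Hence there is an orthogonal decomposition
\[
\fg=\fa\oplus W\oplus\fm ,
\]
where $\fm\ne0$ is the centraliser of $\fa$ and $W\neq0$ is a sum of two-dimensional $\fa$-modules. This is a $\mathbb Z/2$-grading with odd part $W$. Thus $W+[W,W]$ is an ideal, and so $[W,W]=\fa\oplus\fm$.

Let $D$ act as $0,1,2$ on $\fa,W,\fm$ respectively, and put $\Delta_\tau=e^{\tau D/4}$. As $\tau\to\infty$, the brackets $\Delta_\tau[\Delta_\tau^{-1}\cdot,\Delta_\tau^{-1}\cdot]$ converge. The limit keeps the brackets on $\fa\times\fa$ and $\fa\times W$, equals $\pr_\fm[\cdot,\cdot]$ on $W\times W$, and makes $\fm$ central. Its simply connected group is
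\[
G_\infty=\mathsf{SL}_2(\C)\ltimes N,\qquad \operatorname{Lie}N=W\oplus\fm\ \text{ (two-step nilpotent)}.
\]
Let $\cE\subset\cH$ be the space of self-adjoint endomorphisms of $W$ that commute with $\ad\fa$. For $Z\in\cE$ put
\[
h_Z=\Pi_\fa+Z+Y_Z,\qquad Y_Z=\pr_\fm Z^\#\pr_\fm .
\]
If $Z>0$ on $W$, then $h_Z>0$, because $\pr_\fm[W,W]=\fm$. For the limit bracket, $h_Z^\#=2\Pi_\fa+\frac32Z+Y_Z$, where $\frac32$ is the Casimir eigenvalue of $\fa$ on $\C^2$. So the torsion-twisted Chern--Ricci operator is
\[
h_Z^\#h_Z^{-1}=2\Id-\tfrac12D .
\]
Since $D$ is a derivation of the limit bracket, $(G_\infty,g_{h_Z})$ is a shrinking algebraic soliton. It is not static.

\subsection{New results}
Cheeger--Gromov convergence means smooth convergence on compact sets, after pull-back by holomorphic embeddings of open sets exhausting the limit.

\begin{mthm}\label{A}
Let $G$ be any complex simple Lie group of rank at least $2$. Then $\cU(\fa)$ is open and contains positive definite elements. For each positive definite $h(0)\in\cU(\fa)$ there is $Z>0$ in $\cE$ such that
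\[
\bigl(G,(T-t)^{-1}g_t\bigr)\longrightarrow(G_\infty,2g_{h_Z})\qquad(t\to T)
\]
in the Cheeger--Gromov sense, without passing to subsequences or covers. Every $Z>0$ occurs. In particular, Ustinovskiy's conjecture holds only in rank one.
\end{mthm}

\begin{mthm}\label{B}
\begin{enumerate}
\item Let $\fg$ be $\fsl_2$, $\fso_n$ with $n\ge7$, or exceptional. Then $g_{\rm can}$ is dynamically stable: if $h(0)$ is close to $\Id$, then $q(T-t)h(t)$ stays close to $\Id$ and converges to $\phi\cdot\Id$ for some $\phi\in G$.
\item Let $\fg=\fsl_n$ with $n\ge3$, or $\fg=\fsp_{2n}$ with $n\ge2$. Then $g_{\rm can}$ is dynamically unstable. More precisely, $\bigcup_k\cU(\fs_k)$ is an open neighbourhood of $\Id$, and $\cU(\fa)$ is an open dense subset of it of full Lebesgue measure.
\end{enumerate}
\end{mthm}

So in case (2), almost every left-invariant metric near $g_{\rm can}$ flows to a soliton on $\mathsf{SL}_2(\C)\ltimes N$. Stanfield's solutions lie in $\cU(\fs_{n-1})$. For $n\ge4$ this is a null set, and almost every small perturbation of his solutions develops a different singularity, that of Theorem~\ref{A}. We do not classify solutions outside the open sets described in these two theorems.

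The next result answers \cite[Question 1.4]{S} in the negative.

\begin{mcor}\label{C}
Let $\operatorname{rank}G\ge2$, and let $M=P\backslash G$ with $P$ a proper parabolic subgroup.
\begin{enumerate}
\item Let $h(t)$ be one of Stanfield's solutions, or a positive definite solution in $\cU(\fa)$. Then no sequence $(M,c_i\check g_{t_i})$ with $c_i>0$ and $t_i\to T$ has a compact Cheeger--Gromov limit. In particular, no such limit is rational homogeneous.
\item Let $G=\mathsf{SL}_n(\C)$ and $M=\C\mathbb P^{n-1}$, and let $h(t)>0$ lie in $\cU(\fa)$. For suitable base points, $(T-t)^{-1}\check g_t$ converges to a complete shrinking soliton on the total space of $\mathcal O(1)^{\oplus(n-2)}\to\C\mathbb P^1$.
\end{enumerate}
\end{mcor}

By Theorem~\ref{B}, part (2) applies to metrics arbitrarily $C^\infty$-close to the Fubini--Study metric, and hence to Griffiths positive metrics. Finally, Proposition~\ref{static} gives non-canonical static metrics on $\mathsf{SL}_n(\C)$ for $n\geq5$. This answers the uniqueness problem of \cite[\S4]{U} in the negative.

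Varying the bracket is Lauret's technique \cite{L1}, also used in \cite{S}. The Casimir spectrum used below also governs the linear stability of Killing metrics as Einstein metrics \cite{L2}. The quadratic vector field in \eqref{centre} also arises for Ricci flow near the Fubini--Study metric \cite{Li}. Our main task is to follow \emph{every} orbit that leaves $\Pi_{\fs_k}$, and to show that it approaches the projection onto a smaller block.

\section{Linearisation and a slice}

Fix a standard $\fs$ and write $\Pi=\Pi_\fs$. Let $L=\Pi\#(\cdot)$. If $(v_i)$ is an orthonormal basis of $\fs\cap\fk$, then $LA=-\sum\ad v_i\,A\,\ad v_i$. So $L$ is self-adjoint.

We have $L\Pi=2q\Pi$. Differentiating $(\phi\cdot\Pi)^\#=q\,\phi\cdot\Pi$ shows that $L=q$ on the tangent space $\fg\cdot\Pi$ to the orbit. Put
\[
\cN=(\R\Pi\oplus\fg\cdot\Pi)^\perp,\qquad\Lambda=(L-q)|_{\cN}.
\]
Let $\cR\subset\cH$ consist of the operators that vanish on $\fs^\perp$ and preserve $\fs\cap\fk$. It is closed under $\#$.

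\begin{lem}\label{spec}
We have $\cR\perp\fg\cdot\Pi$. All eigenvalues of $\Lambda$ are negative, with the following two exceptions.
\begin{enumerate}
\item If $\fs=\fsl_k$ with $k\ge3$, then $\ker\Lambda\subset\cR$ is a copy of the adjoint representation of $\mathsf{SU}(k)$.
\item If $\fs=\fsp_{2k}$ with $k\ge2$, then $1$ is an eigenvalue of multiplicity $2k^2-k-1$.
\end{enumerate}
If $\fs=\fa\ne\fg$, then $\Lambda=-\frac12$ on $\cE$, and $\Lambda\le-2$ on $\cE^\perp\cap\cN$.
\end{lem}

\begin{proof}
Extend $L$ to $\operatorname{End}\fg=\cH\otimes\C$. The Casimir operator of $\fs$ acts on the module of highest weight $\mu$ by $(\mu,\mu+2\rho)$. Let $U_1,U_2\subset\fg$ be irreducible $\fs$-modules. On an irreducible $U\subset\operatorname{Hom}(U_2,U_1)$, the operator $L$ is the scalar
\begin{equation}\label{cas}
\tfrac12\bigl(\Cas U_1+\Cas U_2-\Cas U\bigr).
\end{equation}
Write $\fg=\fs\oplus W_\fs\oplus\fm_\fs$. Here $\fm_\fs$ is a trivial module, and $W_\fs$ is a sum of copies of the defining module and its dual. Both vanish if $\fs=\fg$. We have $\Cas\fs=2q$. The Casimir eigenvalue $c_W$ on $W_\fs$ is $k-\frac1k$ for $\fsl_k$ and $k+\frac12$ for $\fsp_{2k}$. In both cases $c_W<q$.

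On every block involving $\fm_\fs$ we have $L=0$. On $\operatorname{End}W_\fs$ we have $L\le c_W<q$. For $\fs=\fa$, the eigenvalues on this block are $\frac32$, on the invariants, and $-\frac12$.

The tensor product of $\fs$ with its defining module contains the defining module once, and there \eqref{cas} equals $q$. On the Cartan product it equals $-1$. If $\fs\not\cong\fsl_2$ there is one more summand, on which it equals $1$ for $\fsl_k$ and $\frac12$ for $\fsp_{2k}$. So, on self-adjoint operators exchanging $\fs$ and $W_\fs$, we have $L\le q$, and the $q$-eigenspace has real dimension $2\dim_\C W_\fs$. By dimension, this eigenspace is $W_\fs\cdot\Pi$.

It remains to treat $\operatorname{End}\fs=\Lambda^2\fs\oplus S^2\fs$. Its self-adjoint elements split into the imaginary skew operators on $\fs\cap\fk$ and the space $\cR$. The module $\Lambda^2\fs$ is the sum of $\fs$ and a module with Casimir eigenvalue $4q$ \cite{K}. The first summand gives $\fs\cdot\Pi$, and $L=0$ on the second. Since $\fm_\fs\cdot\Pi=0$, we also see that $\cR\perp\fg\cdot\Pi$.

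The Casimir spectrum of $S^2\fs$ is classical \cite{M,LM}. It gives $L=2q$ on the invariant line and $L=-2$ on the Cartan square. For $\fsl_2$ there is nothing else. Otherwise the remaining eigenvalues are as follows, with the eigenvalue $2$ absent for $\fsl_3$.
\[
\begin{array}{c|cccccccc}
\fs&\fsl_k&\fsp_{2k}&\fso_k\ (k\ge7)&G_2&F_4&E_6&E_7&E_8\\\hline
q&k&k+1&k-2&4&9&12&18&30\\
L&2,\ k&1,\ k+2&4,\ k-4&10/3&5&6&8&12
\end{array}
\]
For $\fsl_k$, the eigenvalue $k$ belongs to one copy of the adjoint module. For $\fsp_{2k}$, the eigenvalue $k+2$ belongs to one copy of $\Lambda^2_0\C^{2k}$. The lemma follows.
\end{proof}

Choose a real subspace $\mathfrak q\subset\fg$ which $\xi\mapsto\xi\cdot\Pi$ maps isomorphically onto $\fg\cdot\Pi$. Then
\begin{equation}\label{chart}
\R_{>0}\times\mathfrak q\times\cN\to\cH,\qquad(r,\xi,u)\mapsto r\exp(\xi)\cdot(\Pi+u)
\end{equation}
is a local diffeomorphism at $(1,0,0)$. For small $u\in\cN$ there are unique $V(u)\in\cN$, $c(u)\in\R$ and $\xi(u)\in\mathfrak q$, analytic in $u$, such that
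\begin{equation}\label{gauge}
(\Pi+u)^\#=V(u)+c(u)(\Pi+u)+\xi(u)\cdot(\Pi+u).
\end{equation}
Since $L$ preserves $\cN$, differentiation at $0$ gives
\[
V(u)=\Lambda u+O(|u|^2),\qquad c(u)=q+O(|u|^2),\qquad\xi(u)=O(|u|^2).
\]
For $u\in\cN\cap\cR$, uniqueness gives $\xi(u)=0$ and $V(u)\in\cR$. There $V$ is just the flow \eqref{ode}, normalised to have constant trace.

Suppose that $du/d\tau=V(u)$. Solve $dr/d\tau=c(u)r$, $\phi^{-1}d\phi/d\tau=\xi(u)$ and $dt/d\tau=1/r$, starting from $r=1$, $\phi=1$, $t=0$. By \eqref{gauge},
\begin{equation}\label{lift}
h(t)=r\,\phi\cdot(\Pi+u)
\end{equation}
solves \eqref{ode}.

\begin{lem}\label{conv}
If $u(\tau)\to0$ and $\int_0^\infty|\xi(u)|\,d\tau<\infty$, then $q(T-t)r\to1$ and $\Pi+u(0)\in\cU(\fs)$.
\end{lem}

\begin{proof}
The curve $\phi$ has finite length for a left-invariant metric, so it converges. Since $c\to q$, the solution blows up at the finite time $T=\int_0^\infty d\tau/r$. Moreover
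\begin{equation}\label{time}
(T-t)r=\int_\tau^\infty\exp\Bigl(-\int_\tau^{s}c\Bigr)ds\longrightarrow\frac1q .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Take $\fs=\fg$. By Lemma~\ref{spec}, $\Lambda<0$. Hence there is $\eta>0$ such that $|u(\tau)|\le|u(0)|e^{-\eta\tau}$ for small $u(0)$, and Lemma~\ref{conv} applies. Both $\phi$ and, by \eqref{time}, $q(T-t)r$ stay within $O(|u(0)|^2)$ of $1$. The chart \eqref{chart} extends these conclusions to a neighbourhood of $\Id$ in $\cH$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Take $\fs=\fa$, so that $q=2$ and $\Lambda<0$. As in the last proof, $\cU(\fa)$ contains a neighbourhood of $\Pi$. In particular it contains $\Pi+\eps\Id$ for small $\eps>0$. The set $\cU(\fa)$ is invariant under scaling, under $G$ and under the flow. These operations move each of its points into that neighbourhood, so it is open. For the same reason, it suffices to study solutions \eqref{lift} with $u_0=u(0)$ small.

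\emph{Step 1: asymptotics.}
Write $V=\Lambda+Q$. From $|u|'\le(-\frac12+C|u|)|u|$ we get $|u|\le C|u_0|e^{-\tau/2}$. Variation of constants and Lemma~\ref{spec} give
\begin{equation}\label{Z}
u=e^{-\tau/2}Z+O(e^{-\tau}),\qquad
Z=Z(u_0)=\pr_\cE u_0+\int_0^\infty e^{\tau/2}\pr_\cE Q(u)\,d\tau .
\end{equation}
The operators $\Pi$, $Lu$ and $\xi\cdot\Pi$ have zero $(\fm,\fm)$ block. By \eqref{gauge}, the block $u_\fm=\pr_\fm u\pr_\fm$ therefore satisfies
\[
u_\fm'=-2u_\fm+\pr_\fm u^\#\pr_\fm+O(|u|^3)=-2u_\fm+e^{-\tau}Y_Z+O(e^{-3\tau/2}).
\]
Hence $u_\fm=e^{-\tau}Y_Z+O(e^{-3\tau/2})$. The off-diagonal blocks of $u$ are $O(e^{-\tau})$, and the map $u\mapsto\Delta_\tau u\Delta_\tau$ multiplies them by at most $e^{3\tau/4}$. Thus
\begin{equation}\label{limit}
\Delta_\tau(\Pi+u)\Delta_\tau\longrightarrow h_Z .
\end{equation}

\emph{Step 2: positivity of $Z$.}
The variational equation gives $\|\partial u/\partial u_0\|\le Ce^{-\tau/2}$. So we may differentiate under the integral in \eqref{Z}. The map $u_0\mapsto Z$ is $C^1$, with derivative $\pr_\cE+O(|u_0|)$. It is therefore an open map on a small ball.

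If $\Pi+u_0>0$, then $\Pi+u(\tau)>0$ for all $\tau\geq0$, and so $Z\ge0$. The condition $\Pi+u_0>0$ is open. Hence $Z$ lies in the interior of the semidefinite cone of $\cE$, that is, $Z>0$.

Conversely, let $Z_0>0$. By openness, $\eps Z_0=Z(u_0)$ for some small $\eps>0$ and some $u_0$. By \eqref{limit}, $\Pi+u(\tau)>0$ for large $\tau$. The automorphism $\eps^{D/2}$ of the limit algebra identifies $h_{Z_0}$ with $h_{\eps Z_0}$. So $Z_0$ occurs.

\emph{Step 3: convergence.}
The connected subgroup $S\subset G$ with Lie algebra $\fa$ is closed. It is isomorphic to $\mathsf{SL}_2(\C)$, because $W\ne0$. For a small ball $O\subset W\oplus\fm$, the map $(X,s)\mapsto\exp(X)s$ is an open holomorphic embedding of $O\times S$ into $G$. Parametrise $G_\infty=NS$ by $(W\oplus\fm)\times S$ in the same way. Define open holomorphic embeddings
\[
\Phi_\tau\colon\Delta_\tau(O)\times S\to G,\qquad\Phi_\tau(X,s)=\exp(\Delta_\tau^{-1}X)\,s .
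\]
Their domains exhaust $G_\infty$. Let $\omega$ be the left Maurer--Cartan form of $G$, and let $\ad^\tau$ refer to the bracket $\Delta_\tau[\Delta_\tau^{-1}\cdot,\Delta_\tau^{-1}\cdot]$. Since $\Delta_\tau$ commutes with $\Ad S$,
\[
\Delta_\tau\Phi_\tau^*\omega=\Ad_{s^{-1}}\sum_{j\ge0}\frac{(-\ad^\tau_X)^j}{(j+1)!}\,dX+s^{-1}ds .
\]
This converges smoothly on compact sets to the Maurer--Cartan form of $G_\infty$. With \eqref{limit}, we obtain $\Phi_\tau^*g_{\Pi+u}\to g_{h_Z}$. By \eqref{lift}, the metric $(T-t)^{-1}g_t$ differs from $((T-t)r)^{-1}g_{\Pi+u}$ by an inner automorphism. Since $(T-t)r\to\frac12$, the stated convergence follows.

The eigenvalues of $h^\#h^{-1}$ are asymptotically in the ratio $4:3:2$. So no rescalings and pull-backs of $g_t$ converge to a static metric. \qed

\section{Proof of Theorem \ref{B}(2)}

Write $\Pi_k=\Pi_{\fs_k}$. The following proposition is proved in the next two sections.

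\begin{prop}\label{key}
Let $\fs=\fs_k\ne\fa$, and let $B\subset\cN$ be a sufficiently small closed ball about $0$.
\begin{enumerate}
\item[(a)] The set $\Sigma$ of points whose forward $V$-orbit stays in $B$ is null in $\cN$, and $\Pi_k+\Sigma\subset\cU(\fs_k)$.
\item[(b)] Suppose that $u\neq0$ and that its backward $V$-orbit stays in $B$. Then the solution of \eqref{ode} starting at $\Pi_k+u$ accumulates, after rescaling, at a point of $G\cdot\Pi_j$ for some $j<k$.
\end{enumerate}
\end{prop}

Let $\cG$ be the set of $h\in\cH$ having a neighbourhood which is contained in $\bigcup_j\cU(\fs_j)$ and in which almost every point lies in $\cU(\fa)$. This set is open. It is invariant under scaling, under $G$, and under the flow in both time directions. A countable covering shows that $\cG\setminus\cU(\fa)$ is null.

We prove by induction on $k$ that $\Pi_k\in\cG$. Theorem~\ref{A} covers the case $\fs_k=\fa$. For the inductive step, note that $\Pi_k+u\in\cG$ for every $u$ as in (b).

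We claim that $\Pi_k+u\in\cG$ for all sufficiently small $u\notin\Sigma$. Otherwise there are counterexamples $u_i\to0$. Let $u_i^*\in\partial B$ be the first point at which the orbit of $u_i$ meets $\partial B$. The times needed to reach $u_i^*$ tend to infinity. So any limit point $u^*\in\partial B$ of $(u_i^*)$ has its whole backward orbit in $B$, and thus $\Pi_k+u^*\in\cG$. But $\Pi_k+u_i^*\notin\cG$ and $\cG$ is open. This contradiction proves the claim.

By the claim, (a) and the chart \eqref{chart}, a neighbourhood of $\Pi_k$ is covered by $\cG$ and a null subset of $\cU(\fs_k)$. Hence $\Pi_k\in\cG$, which completes the induction.

Openness and invariance of $\cG$ now give $\cU(\fs_k)\subset\cG$ for every $k$. So $\cG=\bigcup_k\cU(\fs_k)$, and this set contains $\Pi_n=\Id$. Theorem~\ref{B}(2) follows. \qed

\section{Proposition \ref{key} for $\fsp_{2k}$}

By Lemma~\ref{spec}, $0$ is a hyperbolic zero of $V$. Its unstable manifold has dimension $d=2k^2-k-1>0$. Part (a) follows from the stable manifold theorem and Lemma~\ref{conv}. For (b), we find the unstable manifold explicitly.

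Write $\C^{2k}=V_1\oplus\dots\oplus V_k$ as a sum of orthogonal quaternionic lines. Then $\fs\cong S^2\C^{2k}$ is the sum of the modules $\fs_{ii}=S^2V_i$ and $\fs_{ij}=V_i\otimes V_j$ ($i<j$). These are pairwise inequivalent irreducible $\mathsf{SU}(2)^k$-modules. For $h=\sum_{i\le j}x_{ij}\Id_{\fs_{ij}}$, with $x_{ji}=x_{ij}$, equation \eqref{ode} reads
\[
x_{ii}'=2x_{ii}^2+\sum_{l\ne i}x_{il}^2,\qquad
x_{ij}'=\tfrac32x_{ij}(x_{ii}+x_{jj})+\sum_{l\ne i,j}x_{il}x_{lj}.
\]
Indeed, the bracket relations determine which monomials occur, and \eqref{cas} gives the coefficients $2$ and $\frac32$. Permutation symmetry and $\Pi_k^\#=(k+1)\Pi_k$ force the other coefficients to be $1$.

Substitution shows that $x_{ij}=\sqrt{p_ip_j}$ is a solution whenever $p_i>0$ and $p_i'=p_i(p_i+\sum_lp_l)$. Up to a common factor and a change of time, this system is $p_i'=p_i^2$. Its solutions are
\[
p_i=(c_i-s)^{-1},\qquad-\infty<s<\min_l c_l .
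\]
As $s\to-\infty$, each ratio $p_i/p_l$ tends monotonically to $1$. As $s\to\min c_l$, the rescaled $h$ tends to a conjugate of $\Pi_j$, where $j$ is the number of indices attaining the minimum. We have $j<k$ unless all the $p_i$ are equal.

The conjugates of these operators under the compact group $\mathsf{Sp}(k)$ are the operators $h_A=(A\otimes A)|_{S^2\C^{2k}}\in\cR$, with $A$ positive definite and quaternionic Hermitian. Such $A$ form an open cone of dimension $2k^2-k$. So
\[
\{h_A-\Pi_k:\ \tr h_A=\tr\Pi_k\}
\]
is a $d$-dimensional $V$-invariant manifold through $0$. Near $0$ it lies in the local unstable manifold, and by dimension the two coincide there. Thus, for $u$ as in (b), $\Pi_k+u=h_A$ with $A$ not scalar. This proves (b). \qed

\section{Proposition \ref{key} for $\fsl_k$}

Let $k\ge3$. The structure constants of $\fs\cap\fk$ in an orthonormal basis are totally skew. Hence the trilinear form $\tr((h_1\#h_2)h_3)$ is symmetric on $\cR$, as noted in \cite[\S4]{U}. Up to a change of time, \eqref{ode} therefore projects to the upward gradient flow of $F(h)=\tr(h^\#h)$ on the unit sphere of $\cR$. In particular, all forward and backward limit points on this sphere satisfy $h^\#=F(h)h$.

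\subsection{An invariant cone}
Let $E_{ij}$ be the matrix units, and put $H_{ij}=E_{ii}-E_{jj}$. Each element of $\cR$ fixed by the diagonal torus of $\mathsf{SU}(k)$ can be written uniquely as
\[
h=\sum_{i\ne j}x_{ij}E_{ij}E_{ij}^\dagger+\sum_{i<j}w_{ij}H_{ij}H_{ij}^\dagger,\qquad x_{ij}=x_{ji}\in\R,\quad w_{ij}=w_{ji}\in\R .
\]
As before, $vv^\dagger$ denotes the operator $\langle\cdot,v\rangle v$ on $\fg$. The point $\Pi_k$ has $x_{ij}=1$ and $w_{ij}=1/k$. Put $d_i=\sum_{l\ne i}w_{il}$. The brackets of matrix units turn \eqref{ode} into
\begin{equation}\label{xw}
x_{ij}'=\sum_{l\ne i,j}x_{il}x_{lj}+x_{ij}(d_i+d_j+2w_{ij}),\qquad w_{ij}'=x_{ij}^2 .
\end{equation}

Put $b=\lceil k/2\rceil\ge2$. Let $\cC$ be the closed cone of all $(x,w)$ with nonnegative entries which are invariant under permutations of $\{1,\dots,b\}$ and satisfy
\[
x_{1l}\ge x_{jl},\qquad w_{1l}\ge w_{jl}\qquad(1,j,l\text{ distinct}).
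\]

\begin{lem}\label{cone}
The cone $\cC$ is forward invariant.
\end{lem}

\begin{proof}
Nonnegativity and symmetry are clearly preserved. Fix $j\ne1$. For $l\ne1,j$ put $\alpha_l=x_{1l}-x_{jl}$ and $\eta_l=w_{1l}-w_{jl}$. Then $\eta_l'=(x_{1l}+x_{jl})\alpha_l$ and
\[
\alpha_l'=\sum_{i\ne1,j,l}x_{il}\alpha_i+(d_j+d_l+2w_{jl}-x_{1j})\alpha_l+x_{1l}\Bigl(2\eta_l+\sum_{i\ne1,j}\eta_i\Bigr).
\]
This linear system in $(\alpha,\eta)$ has nonnegative off-diagonal coefficients, so it preserves nonnegativity.
\end{proof}

\begin{lem}[Rigidity]\label{rigid}
If $h\in\cC$ and $h^\#=h\ne0$, then, up to a permutation of indices, $h=\Pi_m/m$ for some $2\le m\le k$.
\end{lem}

\begin{proof}
By \eqref{xw}, $w_{ij}=x_{ij}^2$. The conditions defining $\cC$ make $a=x_{12}$ the largest of the $x_{ij}$, so $a>0$. If $x_{1j}=0$, then $x_{lj}=0$ for all $l$, and we discard the index $j$.

Call $1,\dots,b$ \emph{inner}, and call the other remaining indices \emph{outer}. There are $r\le b$ outer indices. Put $p_i=a$ for inner $i$, and $p_j=x_{1j}^2/a\in(0,a]$ for outer $j$. Define $y_{ij}$, $\eps_{ij}$, $\delta_i$, $e_i$ and $\beta$ by
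\[
x_{ij}=\sqrt{p_ip_j}\,y_{ij},\quad\eps_{ij}=y_{ij}-1,\quad\delta_i=a-p_i\ge0,\quad e_i=\sum_{l\ne i}p_l\eps_{il},\quad\beta=\sum_{j\text{ outer}}p_j .
\]
Then $y_{ij}=1$ whenever $i$ or $j$ is inner. The equation $h^\#=h$ becomes
\begin{equation}\label{st}
y_{ij}=\sum_{l\ne i,j}p_ly_{il}y_{jl}+y_{ij}\bigl(d_i+d_j+2p_ip_jy_{ij}^2\bigr),\qquad d_i=p_i\sum_{l\ne i}p_ly_{il}^2 .
\end{equation}
For two inner indices this says $1+2a=(1+2a)\sum p_l$, that is, $\sum p_l=1$. Hence $d_1=a-a^2$. Also $\beta\le ba=1-\beta$, so $\beta\le\frac12$. For the pair $(1,j)$ with $j$ outer, \eqref{st} says
\begin{equation}\label{dj}
d_j=p_j-p_j^2+\delta_j^2-e_j .
\end{equation}
By the formula for $d_j$ in \eqref{st}, this is equivalent to
\begin{equation}\label{delta}
\delta_j^2=\sum_{l\ne j}p_l\eps_{jl}\bigl(1+p_j(1+y_{jl})\bigr).
\end{equation}

\emph{Step 1: all $\eps_{jl}$ are nonnegative.}
Suppose that the minimum $\eps=\eps_{jl}$ is negative. Then $j$ and $l$ are outer, and $y=1+\eps\in[0,1)$. Put $R=\sum_{i\ne j,l}p_i\eps_{ij}\eps_{il}$. Using $\sum p_i=1$ and \eqref{dj}, we find
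\begin{align*}
\sum_{i\ne j,l}p_iy_{ij}y_{il}&=1-y(p_j+p_l)+e_j+e_l+R,\\
d_j+d_l+2p_jp_ly^2&=p_j+p_l-e_j-e_l+2\delta_j\delta_l+2p_jp_l(y^2-1).
\end{align*}
So \eqref{st} reads
\[
\eps(1+e_j+e_l)=R+2y\bigl(\delta_j\delta_l+p_jp_l(y^2-1)\bigr).
\]
Sum the inequalities $p_i(\eps_{ij}-\eps)(\eps_{il}-\eps)\ge0$ over the outer indices $i\ne j,l$. This gives $R\ge\eps(e_j+e_l)-\beta\eps^2$. Hence $\eps\ge-\beta\eps^2+2y(1+y)p_jp_l\eps$. Dividing by $\eps<0$ gives
\[
1\le\beta|\eps|+2y(1+y)p_jp_l\le\beta+4p_jp_l\le\beta+\beta^2\le\tfrac34,
\]
which is absurd. In particular, all $e_j$ are nonnegative.

\emph{Step 2: all $\delta_j$ vanish.}
Let $X$ be the symmetric matrix with off-diagonal entries $x_{ij}$ and diagonal entries $d_i$. By \eqref{xw}, the matrix $X^2-X$ has off-diagonal entries $-2x_{ij}^3$ and diagonal entries $d_i^2$. The $(1,j)$ entry of the identity $[X,X^2-X]=0$ is
\[
x_{1j}(d_1-d_j)(d_1+d_j+2x_{1j}^2)=2\sum_{l\ne1,j}x_{1l}x_{jl}(x_{1l}^2-x_{jl}^2).
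\]
Let $j$ be outer. We have $d_1-d_j=\sum_{l\ne1,j}(x_{1l}^2-x_{jl}^2)$, and \eqref{dj} gives $d_1+d_j+2x_{1j}^2=a+p_j-e_j$. Dividing by $x_{1j}$, we obtain
\begin{equation}\label{comm}
\sum_{l\ne1,j}(x_{1l}^2-x_{jl}^2)\,(a+p_j-e_j-2p_ly_{jl})=0 .
\end{equation}
Choose $j$ with $\delta=\delta_j$ maximal, and suppose that $\delta>0$. Each of the $b-1$ inner terms of \eqref{comm} equals $-a\delta(\delta+e_j)$.

Consider one of the $r-1$ outer terms. Its first factor is nonnegative because $h\in\cC$. This factor equals $p_l(a-p_jy_{jl}^2)$, so it is at most $a\delta$ by Step~1. The second factor is at most $\delta$, by Step~1 and $p_l\ge p_j$. Since $r\le b$, we conclude that
\[
0\le-(b-1)a\delta(\delta+e_j)+(r-1)a\delta^2\le-(b-1)a\delta e_j .
\]
Thus $e_j=0$, and so $\eps_{jl}=0$ for all $l$. Then \eqref{delta} gives $\delta=0$, a contradiction.

So all $\delta_j$ vanish. By \eqref{delta} and Step~1, so do all $\eps_{jl}$. Hence $x_{ij}=1/m$ and $w_{ij}=1/m^2$ on the $m=b+r$ remaining indices.
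\end{proof}

\subsection{The centre manifold}
We use the following form of the centre manifold and reduction theorems \cite[Chapter 5]{SSTC}. Suppose that a smooth vector field vanishes at $0$, with symmetric linearisation $\Lambda\le0$. Then it has a locally invariant $C^4$ manifold $\cM$ tangent at $0$ to $\ker\Lambda$. For any such $\cM$ and any sufficiently small ball $B$:
\begin{itemize}
\item orbits staying in $B$ for all negative times lie in $\cM$;
\item orbits staying in $B$ for all positive times approach $\cM$ exponentially fast;
\item projection along the strong stable foliation is a $C^1$ submersion $\pi\colon B\to\cM$ which fixes $0$ and maps solutions to solutions.
\end{itemize}
We construct $\cM$ for the restriction of $V$ to $\cN\cap\cR$, using an invariant cut-off so that $\cM$ is $\mathsf{SU}(k)$-invariant. By Lemma~\ref{spec}, it is also a centre manifold for $V$ on $\cN$.

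For $\lambda\in\R^k$ with $\sum\lambda_i=0$, put $s_{ij}=\lambda_i+\lambda_j$. Let $u_\lambda$ have coordinates $x_{ij}=s_{ij}$ and $w_{ij}=2s_{ij}/k$. For this element, $d_i+d_j+2w_{ij}=2s_{ij}$. Linearising \eqref{xw} at $\Pi_k$ gives $Lu_\lambda=ku_\lambda$. So we may identify $\ker\Lambda$ equivariantly with the traceless Hermitian matrices, with $u_\lambda$ corresponding to $\operatorname{diag}(\lambda)$.

By \eqref{xw},
\begin{align*}
\tr(u_\lambda^2)&=\Bigl(1+\frac2k\Bigr)\sum_{i\ne j}s_{ij}^2=\frac{2(k^2-4)}k\sum\lambda_i^2,\\
\tr(u_\lambda^\#u_\lambda)&=\sum_{i,j,l\text{ distinct}}s_{ij}s_{jl}s_{li}+3\sum_{i\ne j}s_{ij}^3
=\bigl((16-6k)+3(2k-8)\bigr)\sum\lambda_i^3=-8\sum\lambda_i^3 .
\end{align*}
View $\cM$ as a graph over $\ker\Lambda$. Its torus-fixed part is invariant and is parametrised by $\lambda$. Every point of $\cM$ is conjugate to a point of this part. Polarising the last identity shows that the flow on it is
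\begin{equation}\label{centre}
\lambda_i'=-\kappa\Bigl(\lambda_i^2-\frac1k\sum_l\lambda_l^2\Bigr)+O(|\lambda|^3),\qquad\kappa=\frac{4k}{k^2-4}>0 .
\end{equation}
The graph and the flow are equivariant under permutations. So the left-hand sides below vanish when $\lambda_i=\lambda_j$, and Taylor's formula gives
\begin{gather}
(\lambda_i-\lambda_j)'=(\lambda_i-\lambda_j)\bigl(-\kappa(\lambda_i+\lambda_j)+O(|\lambda|^2)\bigr),\label{gap}\\
x_{il}-x_{jl}=(\lambda_i-\lambda_j)\bigl(1+O(|\lambda|)\bigr),\qquad
w_{il}-w_{jl}=(\lambda_i-\lambda_j)\bigl(\tfrac2k+O(|\lambda|)\bigr).\label{order}
\end{gather}
Here $(x,w)$ are the coordinates of the corresponding point of $\Pi_k+\cM$.

The ordering $\lambda_1\ge\dots\ge\lambda_k$ is preserved, and we assume it from now on. Let $2\le j<k/2+1$. From $0\le(j-1)\lambda_1+(k-j+1)\lambda_j$ we get
\[
\lambda_1+\lambda_j\ge\lambda_1/k\ge|\lambda|/k^2 .
\]
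Apply this to $\lambda$ with $j=b$, and to $-\lambda$ in reverse order with $j=2$. By \eqref{gap}, there is $c_0>0$ such that, near $0$,
\begin{equation}\label{ric}
(\lambda_1-\lambda_b)'\le-c_0(\lambda_1-\lambda_b)^2,\qquad
(\lambda_{k-1}-\lambda_k)'\ge c_0(\lambda_{k-1}-\lambda_k)^2 .
\end{equation}

\subsection{Proof of (b)}
Suppose that the backward orbit of $u\ne0$ stays in $B$. It lies in $\cM$. After conjugation it is described by an ordered $\lambda(\tau)$. If $\lambda_1-\lambda_b$ were positive, it would blow up in finite backward time by \eqref{ric}. So $\lambda_1=\dots=\lambda_b$.

By \eqref{order}, the backward orbit of $\Pi_k+u$ lies in $\cC$. By Lemma~\ref{cone}, so does the whole forward solution of \eqref{ode}. Project this orbit to the unit sphere of $\cR$. Its backward limit points are critical points of $F$ in $\cC$ close to $\Pi_k/|\Pi_k|$. By Lemma~\ref{rigid}, they equal $\Pi_k/|\Pi_k|$.

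Since $u\ne0$, the orbit is not constant. Its forward limit points are therefore critical points in $\cC$ with $F>F(\Pi_k/|\Pi_k|)>0$. By Lemma~\ref{rigid}, each is a multiple of a conjugate of some $\Pi_m$ with $m<k$. \qed

\subsection{Proof of (a)}
Let $u\in\Sigma$. The forward orbit of $\pi(u)$ stays near $0$. By the second inequality in \eqref{ric}, $\pi(u)$ corresponds to a Hermitian matrix with a repeated eigenvalue. These matrices form a null set, and $\pi$ is a $C^1$ submersion. So $\Sigma$ is null.

The forward limit set of $u$ consists of complete orbits contained in $B$. By (b), the only such orbit is $0$, since all points of $\Pi_k+B$ have rank at least $\dim\fs_k$. Hence $u(\tau)\to0$. The function $\xi$ vanishes on $\cM\subset\cR$, and $u(\tau)$ approaches $\cM$ exponentially fast. So $\xi(u(\tau))$ is integrable, and Lemma~\ref{conv} gives $\Pi_k+u\in\cU(\fs_k)$. \qed

\section{Flag manifolds: proof of Corollary \ref{C}}

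The group $G$ acts on $M$ from the right. Let $\mathrm{ev}_x\colon\fg\to T_xM$ be the infinitesimal action. The inverse of $\check g_h$ at $x$ is the image of $h$ under $\mathrm{ev}_x$.

(1) Up to scaling and the action of $G$, the solution is a curve $\hat h_t$ with
\[
\hat h_t\to\Pi_\fs,\qquad\hat h_t\ge c_1\Pi_\fa\quad\text{for some }c_1>0 .
\]
For solutions in $\cU(\fa)$ this follows from \eqref{limit}, with $\fs=\fa$. For Stanfield's solutions it holds with $\fs=\fs_{n-1}$: they have the form $\hat h_t=\Pi_{n-1}+(\text{a semidefinite operator tending to }0)$ \cite[\S3]{S}.

In both cases, $\fs$ is centralised by a nontrivial complex torus. The fixed set $M_0\subset M$ of this torus is nonempty, closed and proper. It is preserved by the flows of the vector fields in $\fs$. Fix $x\in M_0$ and $y\notin M_0$.

A constant-speed path $\gamma\colon[0,1]\to M$ from $x$, of length at most $\ell$ for $\check g_{\hat h_t}$, solves $\gamma'=\mathrm{ev}_\gamma(\hat h_t^{1/2}\eta)$ for some $\eta\colon[0,1]\to\fg$ with $|\eta|\le\ell$. The solution of $\gamma'=\mathrm{ev}_\gamma(\Pi_\fs\eta)$ from $x$ stays in $M_0$. By Gronwall's inequality, the two paths become uniformly close as $t\to T$, for each fixed $\ell$. So the distance from $x$ to $y$ for $\check g_{\hat h_t}$ tends to infinity.

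On the other hand, the Weyl orbit of $\theta$ is not contained in the roots of a proper Levi subalgebra. So some fixed point of the maximal torus in $M$ is not fixed by $S=\mathsf{SL}_2(\C)$. Its $S$-orbit is a curve $\Gamma\cong\C\mathbb P^1$. Since $\hat h_t\ge c_1\Pi_\fa$, the diameter of $\Gamma$ stays bounded.

Therefore the scale-invariant ratio $\operatorname{diam}\Gamma/\operatorname{diam}M$ tends to $0$. A compact limit would then contain compact holomorphic curves of arbitrarily small diameter. This contradicts the maximum principle in a coordinate ball.

(2) Regard points of $\C\mathbb P^{n-1}$ as row vectors. Let $W_+\subset W$ be the abelian subalgebra spanned by the $E_{ij}$ with $i\le2<j$. Let $\zeta$ be the traceless part of $\frac14\operatorname{diag}(1,1,0,\dots,0)$. Then $\Ad_{\exp\tau\zeta}\Delta_\tau^{-1}$ converges to the orthogonal projection onto $\fa\oplus W_+$. By \eqref{limit},
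\[
\exp(\tau\zeta)\cdot(\Pi_\fa+u)\longrightarrow h_+=\Pi_\fa+Z_+,
\]
where $Z_+>0$ is the compression of $Z$ to $W_+$.

The group $S\ltimes\exp W_+$ acts transitively on $\Omega=\{[z]:(z_1,z_2)\ne0\}$. This open set is the total space of $\mathcal O(1)^{\oplus(n-2)}\to\C\mathbb P^1$. So the induced metrics converge smoothly on compact subsets of $\Omega$ to $\check g_{h_+}$. The limit is complete, being a Riemannian quotient of a left-invariant metric. Finally,
\[
h_+^\#=2\Pi_\fa+\tfrac32Z_+=2h_+-\zeta\cdot h_+ ,
\]
and the flow of $\zeta$ preserves $\Omega$. Hence the limit is a shrinking soliton. Since $(T-t)r\to\frac12$, the result follows from \eqref{lift}. \qed

\section{Non-canonical static metrics}

Ustinovskiy \cite[\S4]{U} asked whether a positive definite real symmetric $h$ on a compact simple Lie algebra, with $h^\#$ proportional to $h$, must be a multiple of $\Id$. The computation in Lemma~\ref{rigid} produces counterexamples outside the cone $\cC$.

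\begin{prop}\label{static}
Let $\fg=\fsl_n$ with $n\ge5$. There is $h>0$ preserving $\mathfrak{su}(n)$ such that $h^\#=h$ and $h\notin\R_{>0}\,G\cdot\Id$.
\end{prop}

\begin{proof}
Take two inner indices and $r=n-2\ge3$ outer indices, and let $0<\beta<\frac12$. Put $p_i=(1-\beta)/2$ for inner $i$, and $p_j=p=\beta/r$ for outer $j$. Put $y_{ij}=y=(1-\beta)/\beta$ if both indices are outer, and $y_{ij}=1$ otherwise. Then $x_{ij}=\sqrt{p_ip_j}\,y_{ij}$ and $w_{ij}=x_{ij}^2$ define a positive definite $h\in\cR$.

Equation \eqref{st} holds for the inner pair, because $\sum p_i=1$. For outer pairs, the identity $1-\beta+\beta y^2=y$ reduces its right-hand side to $(y-2py^2)+2py^2=y$. For mixed pairs it is equivalent to \eqref{delta}, which reads
\[
\Bigl(\frac{1-\beta}2-\frac\beta r\Bigr)^2=(1-r^{-2})(1-2\beta).
\]
The left side is the smaller at $\beta=0$ and the larger at $\beta=\frac12$. So there is a root in $(0,\frac12)$, and for this root $h^\#=h$.

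Since $y\ne1$, $h$ is not scalar. Every element of $G\cdot\Id$ has the form $\exp(\ad v)$ with $v\in i\fk$, and conjugation by $\sigma$ inverts it. So it preserves $\fk$ only if $v=0$. Hence $h\notin\R_{>0}\,G\cdot\Id$.
\end{proof}

\end{document}
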